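\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand\parref[1]{\textup{(\ref{#1})}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\angles[1]{\langle #1\rangle}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\face{face}
\DeclareMathOperator\Trop{Trop}
\DeclareMathOperator\trop{trop}
\DeclareMathOperator\val{val}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\MV{MV}
\DeclareMathOperator\Spec{Spec}

\title{Koszul complexes, Newton polygons, and tropical intersections}
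\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of two theorems of Rabinoff.  The first expresses
  as a mixed volume the number of common zeros, of prescribed valuation,
  of $n$ convergent series in $n$ variables over a non-Archimedean field.
  We obtain it from a triangular change of basis in the Koszul complex,
  without assuming the polynomial case or Bernstein's theorem.  The second
  says that the stable intersection number of $n$ tropical hypersurfaces
  along a connected component of their intersection counts the algebraic
  intersection points above its closure.  We deduce it from the first by
  following the Newton polygons of one-variable polynomials along an
  interval of Gauss norms.
\end{abstract}

\maketitle

\section{Introduction}

\begin{para}\label{par:first}
Let $K$ be a complete field with a nontrivial non-Archimedean valuation.
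The two main theorems of Rabinoff's paper~\cite{Rab} count the common zeros
of $n$ functions of $n$ variables over $K$ using only the valuations of
their coefficients.
\begin{enumerate}
\item[(i)] \textbf{The Newton polygon in several variables}
  \cite[Theorem~11.7]{Rab}.  Suppose that the series $f_1,\dots,f_n$
  converge near an isolated point $v$ of $\bigcap_i\Trop(f_i)$.  Their
  common zeros over $v$, counted with multiplicity, are as many as the
  mixed volume of the polytopes spanned by the exponents which dominate
  at $v$.  See~\parref{thm:A}.
\item[(ii)] \textbf{Non-proper intersections} \cite[Theorem~12.11]{Rab}.
  Suppose that the $f_i$ are Laurent polynomials and that $C$ is any
  connected component of $\bigcap_i\Trop(f_i)$.  In the natural toric
  compactification, the number of common zeros over the closure of $C$,
  if finite, is the stable intersection number along $C$.
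  See~\parref{thm:B}.
\end{enumerate}
The original proofs take as input the polynomial case of~(i), a substantial
theorem of Katz and Osserman--Payne.  To this they add two results on
rigid-analytic families, which rely on Kiehl's direct image theorem,
Raynaud's formal models, and descent.  We prove (i) and (ii) in full without
any of these tools, and without Bernstein's theorem.
\end{para}

\begin{para}
In one variable, (i) follows from Weierstrass division: a dominant term of
$f$ at one end of its Newton segment is used to reduce large exponents, and
one at the other end to reduce small exponents.  In $n$ variables we perform
the same division in the whole Koszul complex of $f_1,\dots,f_n$.  To each
monomial of the complex we attach its displacement $w$ from a suitable
polytope.  If $w\neq0$, the hypothesis that $v$ is isolated supplies an
equation with a single extreme term in the direction $w$, and this term
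cancels the monomial against one in an adjacent degree.  Finitely many
monomials remain.  Their signed count is an alternating sum of numbers of
lattice points, and averaging over translations turns it into the mixed
volume.
\end{para}

\begin{para}
For~(ii) we move the hypersurfaces by a one-parameter family of torus
translations, as in~\cite{Rab}.  We evaluate the parameter $t$ only at the
Gauss norms of the discs $|t-1|\leq r$.  For $r=0$ this gives the original
system, and for $r$ slightly larger than $1$ it gives a system to which~(i)
applies.  The isolated solutions form a finite free algebra over the local
ring of $t=1$.  Characteristic polynomials in this algebra show that the
tropicalized solutions move continuously with $r$, so none can pass from one
component to another.  The connectedness of a real interval finishes the
proof.
\end{para}

\begin{para}\label{par:inputs}
We fix our conventions on series in \S\ref{sec:dominant} and prove~(i) in
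\S\ref{sec:newton}.  The continuity statement is in \S\ref{sec:continuity},
and (ii) is proved in \S\ref{sec:nonproper}.  Apart from the basic facts
recalled in \parref{par:notation}, \parref{par:Av} and \parref{par:toric},
we quote the following standard results.
\begin{enumerate}
\item[(a)] A system of parameters of a Cohen--Macaulay local ring is a
  regular sequence, and the cohomology of its Koszul complex is
  concentrated in the top degree \cite[Theorems~17.4 and~16.5]{Mat}.
\item[(b)] Normal toric varieties are Cohen--Macaulay \cite{Hoc}.
\item[(c)] For a morphism of finite type, the points which are isolated in
  their fibers form an open set \cite[13.1.4]{EGA}.
\end{enumerate}
\end{para}

\begin{para}\textbf{Related arguments in the literature.}
The polynomial case of~(i) descends from Bernstein's theorem~\cite{Ber}.  It
was proved by Katz~\cite{Kat} for discrete valuations, and by Osserman and
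Payne~\cite{OP} in general, the latter by combining toric intersection
theory with a principle of continuity over non-noetherian valuation rings.
Lido and Mauri~\cite{LM} bound the number of zeros of a system of series in
terms of its reduction.  Osserman and Rabinoff~\cite{OR} prove a version
of~(ii) for subschemes of higher codimension, using~\cite{OP} and Berkovich
spaces, and He~\cite{He} allows positive-dimensional intersections.  We do
not treat these extensions.

Several ideas below are borrowed.  Koszul complexes filtered by Newton
polytopes go back to Kouchnirenko~\cite{Kou}.  Translating a Minkowski sum,
and assigning to a lattice point an equation whose summand is a vertex, is
the device of Canny and Emiris~\cite{CE} for sparse resultants; Groh~\cite{Gro}
applies it to the Koszul complex.  Cancelling matched basis vectors is the
method of algebraic discrete Morse theory~\cite{Sko}, and
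condition~\eqref{eq:developed} is that of Gelfond and Khovanskii~\cite{GK}.
Our interval of norms is a segment of Berkovich's line~\cite{Berk}, although
we need none of that theory.  The family of translates and the use of
(\ref{par:inputs},\,b) to obtain flatness come from~\cite{Rab}, and
\parref{lem:closure} is a variant of the closure lemmas of
\cite[\S12]{Rab} and \cite[\S3]{OR}.  Our contribution consists of the
nearest-point division~\parref{prop:division}, which applies directly to
convergent series, and the elementary passage from (i) to (ii).
\end{para}

\begin{para}\label{par:notation}\textbf{Notation.}
We write $|\cdot|=\exp(-\val(\cdot))$, let $\cO_K$ be the valuation ring, and
put $\Gamma=\val(\bar K^\times)$.  Let $M\cong\Z^n$ and $N$ be dual lattices,
let $N_\Gamma=N\otimes\Gamma\subset N_\R$, and let $T=\Spec K[M]$.  Signs are
as in~\cite{Rab}: a closed point $\xi\in T$ lies \emph{over} the point
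$\trop(\xi)\in N_\Gamma$ given by
\[ \angles{u,\trop(\xi)}=\log|x^u(\xi)|\qquad(u\in M). \]
For a polytope $Q\subset M_\R$ and $w\in N_\R$, the face of $Q$ on which
$\angles{\cdot,w}$ is largest is denoted $\face_w(Q)$.  We have
$\face_w(Q+Q')=\face_w(Q)+\face_w(Q')$.

Volume is normalized so that $M$ has covolume $1$.  For polytopes
$\gamma_1,\dots,\gamma_n$ and $\lambda_i\geq0$, the function
$\vol(\sum_i\lambda_i\gamma_i)$ is a homogeneous polynomial of degree $n$,
whose $\lambda_1\cdots\lambda_n$-coefficient is the mixed volume.  By
inclusion--exclusion,
\begin{equation}\label{eq:MV}
  \MV(\gamma_1,\dots,\gamma_n)
  =\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}
  \vol\Big(\sum_{i\in I}\gamma_i\Big).
\end{equation}
\end{para}

\section{Dominant terms and tropical hypersurfaces}\label{sec:dominant}

\begin{defn}
A series $f=\sum_{u\in M}a_ux^u$ \emph{converges at} $v\in N_\R$ if
$|a_u|e^{\angles{u,v}}\to0$.  These series form a Banach algebra $A_v$ with
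norm $\max_u|a_u|e^{\angles{u,v}}$.  If $f\neq0$, the finitely many exponents
which attain the maximum are \emph{dominant} at $v$.  We let $D_v(f)$ be the
set of dominant exponents, and put $\gamma_v(f)=\conv D_v(f)$.  The
\emph{tropical hypersurface} $\Trop(f)$ consists of those $v$ at which $f$
converges and $\#D_v(f)\geq2$.
\end{defn}

\begin{para}\label{par:Av}
For $v\in N_\Gamma$ the ring $A_v$ is the affinoid algebra of a product of
circles in the analytic torus.  We need only the following standard facts:
$A_v$ is noetherian, its maximal ideals correspond to the closed points
$\xi\in T$ over $v$, and its completion at such a point is
$\widehat\cO_{T,\xi}$.  See \cite[\S3]{EKL}, \cite[\S7.3.2]{BGR} and
\cite[\S5.1]{Con}.  In particular the localizations of $A_v$ at maximal
ideals are regular of dimension $n$.  Moreover, if
$Y=V(f_1,\dots,f_n)\subset T$ is defined by Laurent polynomials and
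$A_v/(f_1,\dots,f_n)$ is finite-dimensional, then the points of $Y$ over $v$
are isolated in $Y$, and
\begin{equation}\label{eq:lengths}
  \dim_K A_v/(f_1,\dots,f_n)=\sum_{\trop(\xi)=v}\dim_K\cO_{Y,\xi}.
\end{equation}
\end{para}

\begin{lem}\label{lem:local}
Suppose that $f\neq0$ converges on a neighborhood of $v$.  Then
$D_{v+w}(f)=D_v(f)\cap\face_w(\gamma_v(f))$ for all sufficiently small
$w\in N_\R$.
\end{lem}

\begin{proof}
Choose a simplex around $v$ on which $f$ converges.  On this simplex the size
$|a_u|e^{\angles{u,\cdot}}$ of one fixed nonzero term is at least some
$c>0$.  All but finitely many terms have size less than $c$ at the vertices,
hence throughout the simplex.  So only finitely many terms compete, and by
continuity $D_{v+w}(f)\subset D_v(f)$ for small $w$.  The terms indexed by
$D_v(f)$ have equal size at $v$, so at $v+w$ they are ordered by
$\angles{u,w}$.
\end{proof}

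\begin{rem}
In~\cite{Rab} the set $\Trop(f)$ is defined as the closure of the image of the
zeros of $f$.  The two definitions agree on any open set where $f$
converges, for a well-known reason.  Zeros lie over our $\Trop(f)$ by the
ultrametric inequality.  Conversely, if $v\in\Trop(f)\cap N_\Gamma$ then $f$
is not a unit of $A_v$, because $\gamma_v(fg)=\gamma_v(f)+\gamma_v(g)$, so
$f$ has a zero over $v$.  Such $v$ are dense in $\Trop(f)$, which is locally
a finite union of polyhedra with rational normals and constants in $\Gamma$.
\end{rem}

\section{The Newton polygon in several variables}\label{sec:newton}

\begin{para}
This section is devoted to~(\ref{par:first},\,i).  The theorem below applies
to analytic functions on a polyhedral subdomain $U_P$ in the sense
of~\cite{Rab}, and to any $v$ in the interior of $P$, since such functions
are series which converge on $P$.  The left side of the formula is the
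definition of the intersection multiplicity over $v$ used there.
\end{para}

\begin{thm}\label{thm:A}
Let $f_1,\dots,f_n$ be nonzero series converging on a neighborhood of
$v\in N_\R$, and suppose that $v$ is an isolated point of
$\bigcap_i\Trop(f_i)$.  Put $\gamma_i=\gamma_v(f_i)$.  Then $v\in N_\Gamma$
and
\[ \dim_K A_v/(f_1,\dots,f_n)=\MV(\gamma_1,\dots,\gamma_n). \]
\end{thm}

\begin{para}\textbf{Normalization.}
By~\parref{lem:local}, the hypothesis implies:
\begin{equation}\label{eq:developed}
  \text{for every $w\neq0$, some $\face_w(\gamma_i)$ is a single point.}
\end{equation}
For each $w\neq0$ we fix such an index $i(w)$, and call the point $m(w)$.  It
is a vertex of $\gamma_{i(w)}$, hence a dominant exponent of $f_{i(w)}$.

No $\gamma_i$ is a point, so by~\eqref{eq:developed} no $w\neq0$ is constant
on every $\gamma_i$.  Thus the differences $u-u'$, with $u,u'$ in the same
set $D_v(f_i)$, span $M_\R$.  They satisfy $\angles{u-u',v}\in\Gamma$, and so
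$v\in N_\Gamma$.  After a finite extension of $K$, which changes neither side
of the formula, we can translate by a point of $T(K)$ and assume that $v=0$.
Dividing each $f_i$ by a dominant coefficient, we may also assume that its
dominant coefficients are units of $\cO_K$.  The remaining coefficients tend
to zero, so their absolute values are bounded by a constant less than $1$.
We write $A=A_0$.
\end{para}

\begin{para}\label{par:matching}\textbf{The matching.}
Consider the Koszul complex
\[ E=\bigoplus_{I\subset\{1,\dots,n\}}A\,e_I,\qquad
   d(g\,e_I)=\sum_{j\notin I}f_jg\;e_j\wedge e_I, \]
in which $e_I$ has degree $|I|$ and $H^n(E)=A/(f_1,\dots,f_n)$.  It is a
Banach space with orthonormal basis $\{x^ue_I\}$: its elements are the sums
of these vectors with coefficients tending to zero, and the norm is the
largest absolute value of a coefficient.

Identify $N_\R$ with $M_\R$ by means of a Euclidean inner product.  Fix any
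$\delta\in M_\R$, and put $Q_I=\delta+\sum_{i\in I}\gamma_i$.  For a basis
vector $b=x^ue_I$, let $w(b)$ be the unique shortest vector in the convex set
$u-Q_I$.  The usual criterion for the nearest point of a convex set reads
\begin{equation}\label{eq:nearest}
  w(x^ue_I)=w\quad\Longleftrightarrow\quad u-w\in\face_w(Q_I).
\end{equation}
Writing $w=w(b)$, we say that $b$ is
\begin{itemize}
\item \emph{critical} if $w=0$, that is, if $u\in Q_I$;
\item \emph{lower} if $w\neq0$ and $i(w)\notin I$;
\item \emph{upper} if $w\neq0$ and $i(w)\in I$.
\end{itemize}
When $w\neq0$ and $i(w)\notin I$ we have
$\face_w(Q_{I\cup\{i(w)\}})=\face_w(Q_I)+m(w)$.  By~\eqref{eq:nearest}, the
rule
\[ b=x^ue_I\longmapsto b^+=x^{u+m(w)}e_{I\cup\{i(w)\}} \]
is therefore a bijection from the lower vectors to the upper vectors, and
$w(b^+)=w(b)$.  Let $F$, $L$ and $U$ be the closed spans of the critical,
lower and upper vectors.  Then $E=F\oplus L\oplus U$, and $F$ is
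finite-dimensional.
\end{para}

\begin{prop}[Division]\label{prop:division}
The map $d$ is injective on $L$, and $E=F\oplus L\oplus dL$.
\end{prop}

\begin{proof}
Let $d_0$ be the Koszul differential of the polynomials formed by the
dominant terms of the $f_i$, so that $\|d-d_0\|<1$.  Order the basis by the
length of $w(b)$, placing the upper vectors last among those of a given
length.  Every vector then has finitely many predecessors.  We claim that for
each lower vector $b$,
\begin{equation}\label{eq:triangular}
  d_0b=(\text{a unit of }\cO_K)\cdot b^+
  +(\text{an $\cO_K$-combination of vectors preceding $b^+$}).
\end{equation}

Let $b=x^ue_I$ and $w=w(b)$.  The vectors occurring in $d_0b$ are the
$b'=x^{u+m}e_{I\cup\{j\}}$ with $j\notin I$ and $m\in D_0(f_j)$.  Their
coefficients are units, and $b^+$ is among them.  Since $u-w\in Q_I$ and
$m\in\gamma_j$, we have $w\in(u+m)-Q_{I\cup\{j\}}$.  Hence either $w(b')$ is
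strictly shorter than $w$, in which case $b'$ precedes $b^+$, or $w(b')=w$.
In the second case, \eqref{eq:nearest} forces $m\in\face_w(\gamma_j)$.  If
$j=i(w)$ this means $m=m(w)$, so $b'=b^+$.  If $j\neq i(w)$ then $b'$ is
lower, so it precedes $b^+$.  This proves~\eqref{eq:triangular}.

Define continuous linear maps $\Phi_0,\Phi\colon E\to E$ which are the
identity on $F\oplus L$ and satisfy $\Phi_0(b^+)=d_0b$ and $\Phi(b^+)=db$.
By~\eqref{eq:triangular}, the matrix of $\Phi_0$ is triangular over $\cO_K$
with units on the diagonal.  So $\Phi_0$ is an automorphism of the free
$\cO_K$-module on our basis, and hence an isometric automorphism of $E$.
Since $\|\Phi-\Phi_0\|<1$, a geometric series inverts $\Phi$ as well.
Finally, $d|_L$ is the composition of the isomorphism $L\to U$,
$b\mapsto b^+$, with $\Phi|_U$.  Applying $\Phi$ to $E=F\oplus L\oplus U$
gives the result.
\end{proof}

\begin{eg}
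Let $n=1$, let $\gamma_1=[\alpha,\beta]$, and take $\delta=\frac12$.  Every
monomial of degree zero is lower, and the critical vectors are the $x^ue_1$
with $\alpha<u\leq\beta$.  The proposition says that
$A=f_1A\oplus\bigoplus_{\alpha<u\leq\beta}Kx^u$, which is Weierstrass
division on a circle.
\end{eg}

\begin{proof}[Proof of~\parref{thm:A}]
By~\parref{prop:division}, $L\oplus dL$ is an acyclic subcomplex of $E$, and
the quotient is isomorphic to $F$ as a graded vector space.  So the
cohomology of $E$ is finite-dimensional, and
\[ \sum_{p}(-1)^{n-p}\dim_KH^p(E)=\sum_I(-1)^{n-|I|}\,\#(M\cap Q_I). \]
In particular $A/(f_1,\dots,f_n)$ is finite-dimensional.  Therefore
$f_1,\dots,f_n$ is a system of parameters at every maximal ideal of $A$ which
contains all the $f_i$.  At every other maximal ideal the localization of
$E$ is exact.  By \parref{par:Av} and (\ref{par:inputs},\,a) we conclude that
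$H^p(E)=0$ for $p<n$.  Thus, for every $\delta\in M_\R$,
\[ \dim_KA/(f_1,\dots,f_n)
   =\sum_I(-1)^{n-|I|}\,\#\Big(M\cap\Big(\delta+\sum_{i\in I}\gamma_i\Big)\Big). \]
Now integrate over $\delta\in M_\R/M$.  For any polytope $Q$ the integral of
$\#(M\cap(\delta+Q))$ is $\vol(Q)$, so the right side
becomes~\eqref{eq:MV}.
\end{proof}

\section{Continuity of roots along a path of norms}\label{sec:continuity}

\begin{para}\label{par:toric}
In this section we show that the points of a finite flat family in a toric
variety have continuously varying tropicalizations.  We first recall the
ambient spaces; see \cite{Ful} and \cite{Kaj,Pay}.

Let $P\subset M_\R$ be an $n$-dimensional lattice polytope with normal fan
$\Delta$.  For a vertex $q$ of $P$, let $\sigma_q\in\Delta$ be its normal
cone, and let $\sigma_q^\vee$ be the cone generated by $P-q$.  The projective
toric variety $X=X(\Delta)$ is covered by the open sets
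$X_q=\Spec K[\sigma_q^\vee\cap M]$.  It carries a line bundle with sections
$y_q$, one for each vertex, such that $X_q=\{y_q\neq0\}$ and
$y_{q'}/y_q=x^{q'-q}$ on $X_q$.

The compactification $N_\R(\Delta)$ of $N_\R$ is covered in the same way by
open sets $N_\R(\sigma_q)$.  A point $p$ of $N_\R(\sigma_q)$ is an additive,
positively homogeneous map
$\angles{\cdot,p}\colon\sigma_q^\vee\to\R\cup\{-\infty\}$ vanishing at $0$,
and the topology is that of pointwise convergence.  The formula
of~\parref{par:notation} defines $\trop(\xi)\in N_\R(\sigma_q)$ for closed
points $\xi\in X_q$.  Any $p\in N_\R(\sigma_q)$ is finite exactly on a face of
$\sigma_q^\vee$, and is linear there.  Hence there are $v\in N_\R$ and
$w\in\sigma_q$ such that, for $u\in\sigma_q^\vee$,
\begin{equation}\label{eq:boundary}
  \angles{u,p}=
  \begin{cases}
    \angles{u,v}&\text{if }\angles{u,w}=0,\\
    -\infty&\text{if }\angles{u,w}<0.
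  \end{cases}
\end{equation}
In particular $v+\lambda w\to p$ as $\lambda\to\infty$.
\end{para}

\begin{para}\label{par:path}
Let $R$ be the discrete valuation ring $K[t]_{(t-1)}$.  For $r\geq0$, the
formula
\[ \Big|\sum_lc_l(t-1)^l\Big|_r=\max_l|c_l|r^l \]
defines a multiplicative seminorm on $K[t]$, which extends to $R$.  For each
$c\in R$ the function $r\mapsto|c|_r$ is continuous on $[0,\infty)$, and
$|t|_r=\max(1,r)$.  Let $K_0=K$ be the residue field of $R$, and for $r>0$
let $K_r$ be the completion of $K(t)$ with respect to $|\cdot|_r$.  For an
$R$-scheme $Z$ we put $Z_r=Z\otimes_RK_r$.

If $Z\subset X_R$ is a closed subscheme which is finite and flat of degree
$\ell$ over $R$, we list the points of $Z_r$ as
$\xi_1(r),\dots,\xi_\ell(r)$, repeating each $\xi$ exactly
$\dim_{K_r}\cO_{Z_r,\xi}$ times.
\end{para}

\begin{prop}\label{prop:continuity}
Let $Z$ be as above and let $r_k\to r$ in $[0,\infty)$.  After passing to a
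subsequence and renumbering the points,
$\trop(\xi_j(r_k))\to\trop(\xi_j(r))$ for every $j$.
\end{prop}

\begin{proof}
Write $Z=\Spec B$, so that $B$ is free of rank $\ell$ over $R$.  Let
$h\in B$, and let $c_0=1,c_1,\dots,c_\ell\in R$ be the coefficients of the
characteristic polynomial of multiplication by $h$.  Over $K_r$ the roots of
this polynomial have absolute values $|h(\xi_j(r))|$.  Since the Gauss norm
of radius $\rho>0$ is multiplicative,
\begin{equation}\label{eq:newton}
  \prod_{j=1}^\ell\max\big(\rho,|h(\xi_j(r))|\big)
  =\max_l|c_l|_r\,\rho^{\ell-l}.
\end{equation}
The right side is continuous in $r$.

Line bundles on the semilocal scheme $Z$ are trivial, so we may regard the
sections $y_q$ as elements of $B$.  Consider the real vectors
$z_j(r)=(|y_q(\xi_j(r))|)_q$.  By~\eqref{eq:newton} the sequences $z_j(r_k)$
are bounded, and we may assume that $z_j(r_k)\to z_j$.  Take $h$ to be a
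monomial $y^\alpha$ in the $y_q$ and pass to the limit in~\eqref{eq:newton}:
\[ \prod_j\max(\rho,z_j^\alpha)=\prod_j\max(\rho,z_j(r)^\alpha)
   \qquad\text{for all }\rho>0. \]
The function $\rho\mapsto\prod_j\max(\rho,\beta_j)$ determines the numbers
$\beta_j\geq0$ up to order, so $\sum_jz_j^\alpha=\sum_jz_j(r)^\alpha$.
Consequently every real polynomial has the same sum over the $z_j$ as over
the $z_j(r)$.  As polynomials take arbitrary values on a finite set, we have
$z_j=z_j(r)$ after renumbering.

Now fix $j$, and choose $q$ with $y_q(\xi_j(r))\neq0$.  For large $k$ we
have $\xi_j(r_k)\in X_q$, and for every vertex $q'$,
\[ \angles{q'-q,\trop(\xi_j(r_k))}=\log|(y_{q'}/y_q)(\xi_j(r_k))|
   \longrightarrow\angles{q'-q,\trop(\xi_j(r))}. \]
The vectors $q'-q$ generate $\sigma_q^\vee$, so this is the asserted
convergence.
\end{proof}

\section{Non-proper intersections}\label{sec:nonproper}

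\begin{para}
We turn to~(\ref{par:first},\,ii).  Fix nonzero Laurent polynomials
$f_i=\sum_ua_{i,u}x^u$, for $i=1,\dots,n$, with Newton polytopes $P_i$, and
fix a connected component $C$ of $\bigcap_i\Trop(f_i)$.  Let
$P=P_1+\dots+P_n$.  Its normal fan $\Delta$ is the common refinement of the
normal fans of the $P_i$, and is pointed exactly when $\dim P=n$.
\end{para}

\begin{defn}\label{defn:stable}
Choose $v_1,\dots,v_n\in N$, a real number $\epsilon>0$, and a closed set
$\Omega\subset N_\R$.  Put $G_s=\bigcap_i(\Trop(f_i)+sv_i)$, and suppose that
\[ \Omega\cap G_0=C,\qquad
   \partial\Omega\cap G_s=\emptyset\ \text{ for }0\leq s\leq\epsilon,\qquad
   \Omega\cap G_\epsilon\text{ is finite.} \]
The \emph{stable intersection number} along $C$ is
\[ i(C)=\sum_{v\in\Omega\cap G_\epsilon}
   \MV\big(\gamma_{v-\epsilon v_1}(f_1),\dots,\gamma_{v-\epsilon v_n}(f_n)\big). \]
This is the definition of \cite[\S12]{Rab}, where $\Omega$ is a polyhedral
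thickening of $C$, the $v_i$ are generic, and $\epsilon$ is small.  We use
only the three displayed conditions, and we do not assume that $i(C)$ is
independent of the choices.
\end{defn}

\begin{thm}\label{thm:B}
Suppose that $\dim P=n$.  Let $Y\subset X(\Delta)$ be the intersection of the
scheme-theoretic closures of the hypersurfaces $V(f_i)\subset T$, and let
$\overline C$ be the closure of $C$ in $N_\R(\Delta)$.  If the sum
\[ \sum_{\trop(\xi)\in\overline C}\dim_K\cO_{Y,\xi}, \]
taken over closed points $\xi$ of $Y$, is finite, then it equals $i(C)$.
\end{thm}

\begin{cor}\label{cor:independent}
For any nonzero $f_1,\dots,f_n$, the number $i(C)$ does not depend on the
choices made in~\parref{defn:stable}.
\end{cor}

The proofs will follow two lemmas, one algebraic and one tropical.  Until
then we assume that $\dim P=n$, and keep the notation of
\S\ref{sec:continuity}.

\begin{para}\label{par:family}\textbf{The family.}
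Put $g_i=\sum_ua_{i,u}t^{-\angles{u,v_i}}x^u\in R[M]$.  Each vertex $q$ of $P$
is uniquely a sum $q_1+\dots+q_n$ of vertices of the $P_i$, and
$P_i-q_i\subset\sigma_q^\vee$.  Thus $x^{-q_i}g_i$ is a regular function on
$X_q\times\Spec R$.  On overlaps these functions differ by units, so for
$i=1,\dots,n$ they cut out a closed subscheme $\cY\subset X_R$.

We have $\cY_0=Y$.  Indeed, $x^{-q_i}f_i$ has nonzero constant term, so it is
nonzero at the fixed point of $X_q$, which lies on every boundary divisor of
$X_q$.  Its zero scheme thus has no component in the boundary.  It has no
embedded points either, since $X_q$ is normal, so it is the closure of
$V(f_i)$.
\end{para}

\begin{lem}\label{lem:flat}
There is a closed subscheme $Z\subset\cY$, finite and flat over $R$, such
that for every $r\geq0$ the schemes $Z_r$ and $\cY_r$ coincide near each
isolated point of $\cY_r$.
\end{lem}

\begin{proof}
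Let $\cY'\subset\cY$ be the open subscheme of points isolated in their fibers
(\ref{par:inputs},\,c).  At a point of $\cY'$ in the special fiber, the local
ring of $X_R$ is Cohen--Macaulay of dimension $n+1$ by
(\ref{par:inputs},\,b).  The $n$ equations of $\cY$, followed by $t-1$, form
a system of parameters of this ring, hence a regular sequence.  So $t-1$ is
not a zero divisor on $\cY'$, which means that $\cY'$ is flat over $R$.

Let $Z$ be the scheme-theoretic closure of $\cY'$ in $\cY$.  It is flat and
projective over $R$ with finite generic fiber, so it is finite over $R$.  It
agrees with $\cY$ on the open set $\cY'$, and the isolated points of $\cY_r$
lie in $\cY'_r$.
\end{proof}

\begin{para}\label{par:G}
For $(p,s)\in N_\R(\sigma_q)\times[0,\epsilon]$, let $D_i(p,s)$ be the set of
exponents $u$ of $f_i$ which maximize
\begin{equation}\label{eq:terms}
  \log|a_{i,u}|-s\angles{u,v_i}+\angles{u-q_i,p}\ \in\ \R\cup\{-\infty\}.
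\end{equation}
The maximum is finite, as one sees by taking $u=q_i$.  A change of chart adds
the same real number to all of these expressions, so $D_i(p,s)$ is defined on
all of $N_\R(\Delta)\times[0,\epsilon]$.  By continuity,
$D_i(p',s')\subset D_i(p,s)$ for $(p',s')$ near $(p,s)$.  Hence
\[ \widehat G=\{(p,s):\#D_i(p,s)\geq2\text{ for all }i\} \]
is closed.  For $v\in N_\R$ we have $D_i(v,s)=D_{v-sv_i}(f_i)$, so the part
of $\widehat G$ in $N_\R\times[0,\epsilon]$ is $G=\{(v,s):v\in G_s\}$.
\end{para}

\begin{lem}\label{lem:closure}
Let $G=W\sqcup W'$ be a partition into relatively open subsets.  Then
$\widehat G$ is the disjoint union of the closures $\overline W$ and
$\overline{W'}$.  For each $s$, the slice of $\overline W$ at $s$ is the
closure of the slice of $W$ at $s$.
\end{lem}

\begin{proof}
Let $(p,s)\in\widehat G$, and choose $v,w$ as in~\eqref{eq:boundary}.  Along
the ray $(v+\lambda w,s)$, each expression~\eqref{eq:terms} is either
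constantly equal to its value at $(p,s)$, or tends to $-\infty$, which is
then its value at $(p,s)$.  So there is $\lambda_0$ such that
$D_i(v+\lambda w,s)=D_i(p,s)$ for all $i$ and all $\lambda\geq\lambda_0$.
This tail of the ray lies in $G$ and converges to $(p,s)$.

If $(v',s')\in G$ is close enough to $(p,s)$, then
$D_i(v',s')\subset D_i(v+\lambda_0w,s)$ for all $i$.  The
expressions~\eqref{eq:terms} are affine on $N_\R\times[0,\epsilon]$, so the
exponents in $D_i(v',s')$ maximize them along the whole segment from
$(v',s')$ to $(v+\lambda_0w,s)$.  This segment therefore lies in $G$.  Thus
the tail, together with all points of $G$ near $(p,s)$, lies in just one of
$W$ and $W'$.  Both assertions follow.
\end{proof}

\begin{proof}[Proof of~\parref{thm:B}]
Let $W=G\cap(\Omega\times[0,\epsilon])$.  It is closed in $G$, and it is open
in $G$ because no $G_s$ meets $\partial\Omega$.  By~\parref{lem:closure},
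$\overline W$ is open and closed in $\widehat G$.  Its slice at $0$ is
$\overline C$, and its slice at $\epsilon$ is the finite set
$\Omega\cap G_\epsilon$.

For $0\leq r\leq e^\epsilon$ put $s(r)=\log|t|_r=\log\max(1,r)$.  If
$\xi\in\cY_r$ is a closed point in the chart $X_q$, then the
expressions~\eqref{eq:terms} at $(\trop(\xi),s(r))$ are the logarithms of the
absolute values of the terms of $(x^{-q_i}g_i)(\xi)=0$.  The largest must
occur twice, so $(\trop(\xi),s(r))\in\widehat G$.  With $Z$ as
in~\parref{lem:flat}, define
\[ \nu(r)=\#\{j:(\trop(\xi_j(r)),s(r))\in\overline W\}. \]
Since $\overline W$ is open and closed in $\widehat G$, it follows
from~\parref{prop:continuity} that $\nu$ is locally constant on
$[0,e^\epsilon]$.  Hence $\nu(0)=\nu(e^\epsilon)$.

Let $r=0$.  By hypothesis every closed point of $Y=\cY_0$ over $\overline C$
has a finite-dimensional local ring, so it is isolated.
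By~\parref{lem:flat}, $\nu(0)$ is the sum in the statement.

Let $r=e^\epsilon$.  Over $K_r$ we have
$D_v(g_i)=D_{v-\epsilon v_i}(f_i)$, so $\bigcap_i\Trop(g_i)=G_\epsilon$.
Each point $v$ of the finite set $\Omega\cap G_\epsilon$ is interior to
$\Omega$, hence isolated in $G_\epsilon$.  Apply \parref{thm:A} and
\eqref{eq:lengths} over $K_r$.  They show that the points of $\cY_r$ over $v$
are isolated, and that their total multiplicity is the term of $i(C)$ indexed
by $v$.  By~\parref{lem:flat} again, $\nu(e^\epsilon)=i(C)$.
\end{proof}

\begin{proof}[Proof of~\parref{cor:independent}]
If $\dim P<n$ then every mixed volume in~\parref{defn:stable} is zero.
Otherwise, multiply each nonzero $a_{i,u}$ by an indeterminate $c_{i,u}$, and
extend $K$ to the completion of $K(c_{i,u})$ for the Gauss norm with all
$|c_{i,u}|=1$.  This changes none of the data in~\parref{defn:stable}.  On
$X_q$ the $i$th equation can be solved for $c_{i,q_i}$, so the scheme of
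solutions $(x,c)$ has the same dimension as the affine space of the
$c_{i,u}$.  Its generic fiber over that space is therefore finite.  So the
new scheme $Y$ is finite, and \parref{thm:B} equates $i(C)$, for every
choice, with one and the same sum.
\end{proof}

\begin{rem}
The finiteness hypothesis of~\parref{thm:B} was used only to evaluate
$\nu(0)$.  Without it, the proof still shows that the isolated points of $Y$
over $\overline C$ have total multiplicity at most $i(C)$.
\end{rem}

\end{document}
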